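\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\cR}{\mathrm{R}_1}
\newcommand{\cD}{\mathrm{D}}
\newcommand{\cM}{\mathrm{M}}
\newcommand{\cN}{\mathrm{N}}
\newcommand{\cL}{\mathrm{L}}
\newcommand{\init}{\mathit{init}}
\newcommand{\dead}{\mathit{dead}}
\newcommand{\step}{\mathit{step}}

\title{A Short Proof of the Classification of Generalized Satisfiability\\ for Linear Temporal Logic}
\author{Claude}
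\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a paper from 2009, Bauland, Schneider, Schnoor, Schnoor, and Vollmer showed how the complexity of satisfiability for Linear Temporal Logic (LTL) depends on the permitted temporal and Boolean operators. Apart from some fragments based on exclusive or, each fragment is $\PS$-complete, $\NP$-complete, or in $\PT$. We give a short proof of their entire classification. All $\PS$ lower bounds come from one question: does the iteration of a set of Horn rules ever produce the empty set? For until and since, this replaces the simulation of a quantifier tree by two implications per rule. The tractable cases are decided by evaluating the formula at a few fixed points. The proof uses neither the structure of Post's lattice nor any earlier lower bound for a temporal logic.
\end{abstract}

\section{Introduction}

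\emph{Linear Temporal Logic (LTL)}, which goes back to Pnueli~\cite{pnu77}, describes the runs of a system by means of the operators $\F$ (eventually), $\G$ (invariantly), $\X$ (next-time), $\U$ (until), and $\Si$ (since). Its satisfiability problem is $\PS$-complete~\cite{sc85}, so one would like to know which fragments are easier.

Bauland, Schneider, Schnoor, Schnoor, and Vollmer~\cite{bss09} answered this for the fragments given by a set of temporal operators and a finite set of Boolean functions. Table~\ref{tab:results} shows their classification. The difficult part is $\PS$-hardness when the only connective is $x\wedge\neg y$ and the only temporal operator is $\U$ or $\Si$. This connective cannot express the constant~$1$. The usual remedy is a fresh variable $t$ that is forced to be true everywhere, but $\G t$ is not available in these fragments. The proof in~\cite{bss09} instead lays out the evaluation tree of a quantified Boolean formula along the time line, and describes all models of the resulting formula by an induction with eight invariants. We show that much less is needed.

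\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
\hfill temporal operators & $\emptyset$, $\{\X\}$ & $\{\F\}$, $\{\G\}$, $\{\F,\G\}$ & all other sets\\
Boolean operators & & & \\ \hline
all 1-reproducing, or all self-dual & trivial & trivial & trivial\\
all monotone, or all essentially unary & in $\PT$ & in $\PT$ & in $\PT$\\
all linear & in $\PT$ & -- & --\\
able to express $x\wedge\neg y$ & $\NP$-complete & $\NP$-complete & $\PS$-complete
\end{tabular}
\caption{The classification of~\cite{bss09}. ``Trivial'' means that all formulae are satisfiable. A dash marks a case that the classification does not address.}
\label{tab:results}
\end{table}

\medskip\noindent
\emph{Related work.}
Lewis~\cite{lew79} classified the propositional case and introduced the variable $t$ as a substitute for~$1$. L\"uck~\cite{lue15} adapted this device to CTL, and~\cite{bcgm26} surveys classifications of this kind. With the connectives $\wedge,\vee,\neg$ available, $\PS$-hardness is due to Sistla and Clarke~\cite{sc85} for $\U$ and for $\{\F,\X\}$, and to Markey~\cite{mar04} for $\Si$. Demri and Schnoebelen~\cite{ds02} studied bounded nesting of temporal operators. The closest precursor of our reduction is the result of Chen and Lin~\cite{cl93} that Horn formulae with next-time can describe a deterministic polynomial-space machine; see also~\cite{akrz13}. Imitating next-time by until with the help of marker variables is a familiar technique as well; compare~\cite{sc85,mar04,rey10}.

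From~\cite{bss09} we keep the renaming of subformulae for the upper bounds, the definition of $\G$ from $\F$ and $\X$, the use of constant structures, and the balancing of conjunctions (on which see also~\cite{tho12}). We include the short arguments for all of these.

\medskip\noindent
\emph{Our contribution.}
The theorem is that of~\cite{bss09}. What is new is the proof, and mainly the reduction for $\U$ and $\Si$. Our formula forces the variables of each successive configuration of a machine to be true, and asks for a moment at which all configuration variables are false. A model is free to repeat states and to make additional variables true, because neither helps it to reach such a moment. So we never have to enforce or describe the shape of a model. The same idea covers $\{\F,\X\}$ and $\{\G,\X\}$.

The formulae use only $\wedge$ and $x\wedge\neg y$ from the outset and have logarithmic depth. This removes the elimination of constants and the lemma on read-once representations from the original proof. On the tractable side, one test replaces the separate algorithms for monotone and for unary connectives. Beyond the $\NP$-completeness of propositional satisfiability and 3SAT~\cite{coo71}, we quote only the two upper bounds in Theorem~\ref{thm:sc}, on which~\cite{bss09} also relies.

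\section{Preliminaries}

Let $B$ be a finite set of Boolean functions, with constants regarded as unary functions, and let $T\subseteq\{\F,\G,\X,\U,\Si\}$. A \emph{$B$-formula over $T$} is built from variables by the operators in $B$ and $T$. It is \emph{propositional} if it has no temporal operator. The functions defined by propositional $B$-formulae form the \emph{clone} $[B]$.

A \emph{structure} is a sequence $w=(w_i)_{i\in\mathbb N}$ of sets of variables. A variable holds at position $i$ if it belongs to $w_i$, and Boolean operators act position by position. Further,
\begin{center}
\begin{tabular}{lll}
$\X\alpha$ holds at $i$ & iff & $\alpha$ holds at $i+1$,\\
$\alpha\U\beta$ holds at $i$ & iff & $\beta$ holds at some $k\ge i$ and $\alpha$ holds at all $j$ with $i\le j<k$,\\
$\alpha\Si\beta$ holds at $i$ & iff & $\beta$ holds at some $k\le i$ and $\alpha$ holds at all $j$ with $k<j\le i$.
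\end{tabular}
\end{center}
We call such a $k$ a \emph{witness}. As usual, $\F\alpha$ means $1\U\alpha$ and $\G\alpha$ means $\neg\F\neg\alpha$. The problem $\SAT(T,B)$ asks whether a given $B$-formula over $T$ is \emph{satisfiable}, that is, holds at some position of some structure. Hardness refers to polynomial-time many-one reductions.

\begin{theorem}[\cite{sc85}]\label{thm:sc}
$\SAT(\{\U,\Si,\X\},\{\wedge,\vee,\neg\})$ is in $\PS$, and $\SAT(\{\F\},\{\wedge,\vee,\neg\})$ is in $\NP$.
\end{theorem}

Five clones occur in the classification:
\begin{itemize}\itemsep0pt
\item $\cR$, the \emph{1-reproducing} functions, which satisfy $f(1,\dots,1)=1$;
\item $\cD$, the \emph{self-dual} functions, which satisfy $f(\neg x_1,\dots,\neg x_n)=\neg f(x_1,\dots,x_n)$;
\item $\cM$, the \emph{monotone} functions;
\item $\cN$, the \emph{essentially unary} functions, which depend on at most one argument;
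\item $\cL$, the \emph{linear} functions, which are polynomials of degree at most $1$ over $\mathrm{GF}(2)$.
\end{itemize}
We write $x\setminus y$ for $x\wedge\neg y$. This function generates the clone called $\mathrm S_1$, so the hypothesis $\mathrm S_1\subseteq[B]$ of~\cite{bss09} says that $x\setminus y\in[B]$.

The first lemma shows that the rows of Table~\ref{tab:results} cover every $B$. It can be read off Post's lattice~\cite{pos41}, but the textbook argument for Post's completeness criterion gives it directly.

\begin{lemma}\label{lem:cases}
If $B$ is contained in none of $\cR$, $\cD$, $\cM$, $\cL$, then $x\setminus y\in[B]$.
\end{lemma}

\begin{proof}
For $f\in B$ outside $\cR$, the function $f(x,\dots,x)$ is $0$ or $\neg x$. In the second case, take a function in $B$ outside $\cD$. It agrees on two complementary tuples, so substituting $x$ and $\neg x$ for its arguments gives a constant. In both cases $0\in[B]$.

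Take $f\in B$ outside $\cM$ and tuples $a\le b$ with $f(a)=1$ and $f(b)=0$. Substitute $x$ where $a_i=1$, $y$ where $a_i<b_i$, and $0$ elsewhere. This gives $h\in[B]$ with $h(1,y)=\neg y$.

Take $f\in B$ outside $\cL$, and in its polynomial a smallest monomial of degree at least $2$. Substitute $x$ for one variable of the monomial, $y$ for its other variables, and $0$ elsewhere. This gives $g\in[B]$ of degree $2$ in $x,y$, which is a conjunction up to negating inputs and output.

If $1\in[B]$, then $h$ supplies negation and we are done. Otherwise, since $0\in[B]$, both $g$ and $h$ vanish at $(0,0)$. Then $g$ is $x\setminus y$, $y\setminus x$, $x\wedge y$, or $x\vee y$. In the last two cases use $x\setminus y=x\wedge h(x,y)$ and $x\setminus y=h(x\vee y,y)$, respectively.
\end{proof}

The second lemma lets us state all reductions with $\wedge$ and $\setminus$.

\begin{lemma}\label{lem:depth}
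Let $x\setminus y\in[B]$. A $\{\wedge,\setminus\}$-formula $\varphi$ over $T$ of depth $d$ can be turned into an equivalent $B$-formula over $T$ in time polynomial in $2^d$ and $|\varphi|$.
\end{lemma}

\begin{proof}
Since $x\wedge y=x\setminus(x\setminus y)$, both connectives are defined by fixed $B$-formulae. Substituting these gives a formula of depth $O(d)$ and bounded arity, which has $2^{O(d)}$ symbols.
\end{proof}

We always bracket long conjunctions as balanced binary trees. Every formula in our hardness proofs then has logarithmic depth, so Lemma~\ref{lem:depth} converts it in polynomial time.

\section{Results}

The following is the full classification.

\begin{theorem}[\cite{bss09}]\label{thm:main}
Let $B$ be a finite set of Boolean functions and $T\subseteq\{\F,\G,\X,\U,\Si\}$.
\begin{enumerate}\itemsep0pt
\item[\rm(1)] If $x\setminus y\in[B]$, then $\SAT(T,B)$ is $\NP$-complete for $T\subseteq\{\F,\G\}$ and for $T\subseteq\{\X\}$, and $\PS$-complete for all other $T$.
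\item[\rm(2)] If $B\subseteq\cR$ or $B\subseteq\cD$, then every $B$-formula over $T$ is satisfiable.
\item[\rm(3)] If $B\subseteq\cM$ or $B\subseteq\cN$, then $\SAT(T,B)$ is in $\PT$.
\item[\rm(4)] If $B\subseteq\cL$ and $T\subseteq\{\X\}$, then $\SAT(T,B)$ is in $\PT$.
\end{enumerate}
Every $B$ satisfies at least one of the four conditions on $B$.
\end{theorem}

The last sentence is Lemma~\ref{lem:cases}. We prove (1) in Section~\ref{sec:hard} and (2)--(4) in Section~\ref{sec:easy}.

\subsection{Hard cases}\label{sec:hard}

We begin with the upper bounds, which hold for every $B$.

\begin{lemma}\label{lem:upper}
$\SAT(T,B)$ is in $\PS$, and it is in $\NP$ if $T\subseteq\{\F,\G\}$. If $T\subseteq\{\X\}$, then it reduces to $\SAT(\emptyset,B)$, and so is again in $\NP$.
\end{lemma}

\begin{proof}
Given $\varphi$, take a fresh variable $x_\psi$ for each subformula $\psi$. Let $\psi'$ be $\psi$ with its immediate subformulae replaced by their fresh variables; thus $\psi'=\psi$ if $\psi$ is a variable. Let $\Delta$ be the conjunction of all $x_\psi\leftrightarrow\psi'$. Each conjunct has constant size when written with $\wedge,\vee,\neg$. By induction on $\psi$, the formula $\Delta$ holds everywhere if and only if each $x_\psi$ agrees with $\psi$ everywhere. Hence $\varphi$ is satisfiable if and only if
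\[
\F x_\varphi\;\wedge\;\G\Delta\;\wedge\;\neg(1\Si\neg\Delta)
\]
is. If $T\subseteq\{\F,\G\}$, earlier positions are irrelevant and we drop the last conjunct. Now expand $\F$ and $\G$ as needed and apply Theorem~\ref{thm:sc}.

If $T\subseteq\{\X\}$, replace each occurrence of a variable $x$ in the scope of exactly $k$ operators $\X$ by a new variable $x^{(k)}$, and delete all $\X$. This preserves satisfiability, because $\X$ commutes with Boolean operators and the values of $x$ at different positions are independent.
\end{proof}

All $\PS$ lower bounds start from the same problem. A \emph{rule system} consists of a finite set $V$ of variables, a nonempty set $R$ of rules $pq\to r$ with $p,q,r\in V$, and a nonempty set $C_0\subseteq V$. It generates the sets
\[
C_{k+1}=\{\,r \mid \text{there is a rule } pq\to r \text{ in } R \text{ with } p,q\in C_k\,\},
\]
and it \emph{dies out} if some $C_k$ is empty. Note that an element of $C_k$ survives only if a rule produces it again.

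\begin{lemma}\label{lem:rules}
It is $\PS$-hard to decide whether a rule system dies out.
\end{lemma}

\begin{proof}
For a language in $\PS$, take a deterministic one-tape machine that halts exactly on its members (it loops instead of rejecting) and stays on the cells $1,\dots,n$, where $n$ is polynomial in the input length. We assume that it halts by entering a state that has no transitions and differs from the start state. Represent a configuration by the set containing $\langle j,a\rangle$ if cell $j$ holds the symbol $a$, and $\langle j,s\rangle$ if the head is on cell $j$ in state $s$. Let $V$ consist of all pairs of these two kinds, and let $C_0$ be the initial configuration. For each transition $(s,a)\mapsto(s',a',d)$ and each cell $j$ with $1\le j+d\le n$, take the rules
\[
\langle j,s\rangle\langle j,a\rangle\to\langle j,a'\rangle,\qquad
\langle j,s\rangle\langle j,a\rangle\to\langle j+d,s'\rangle,\qquad
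\langle j,s\rangle\langle l,b\rangle\to\langle l,b\rangle,
\]
the last one for all cells $l\ne j$ and all tape symbols $b$. These rules map each non-halting configuration of the run to its successor, and a halting configuration to $\emptyset$.
\end{proof}

Fix a rule system and two fresh variables $t$ and $c$. We abbreviate $t\setminus(\alpha\setminus\beta)$ by $[\alpha\Rightarrow\beta]$. This formula says that $t$ holds and that $\alpha$ implies $\beta$. Put
\[
\init=\bigwedge_{v\in C_0}v,\qquad\qquad \dead=\bigwedge_{v\in V}(t\setminus v).
\]
The \emph{intended structure} has $w_k=C_k\cup\{t,c\}$ for even $k$ and $w_k=C_k\cup\{t\}$ for odd $k$. It satisfies $\init$ at $0$, and it satisfies $\dead$ at $k$ if $C_k=\emptyset$. We say that a set of variables holds at a position if all its elements do.

\begin{theorem}\label{thm:next}
If $x\setminus y\in[B]$, then $\SAT(\{\G,\X\},B)$ and $\SAT(\{\F,\X\},B)$ are $\PS$-hard.
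\end{theorem}

\begin{proof}
Let
\[
\sigma=\bigwedge_{pq\to r\,\in R}[\,p\wedge q\Rightarrow\X r\,],\qquad\qquad
\Psi=\init\wedge\G\sigma\wedge\F\dead .
\]
If the system dies out, the intended structure satisfies $\Psi$ at $0$. Conversely, let $\Psi$ hold at $m$. By induction, $C_k$ holds at $m+k$ for every $k$. Since $\dead$ holds at some $m+k$, this $C_k$ is empty.

To avoid $\F$, replace $\F\dead$ by $t\setminus\G(t\setminus\dead)$, which is correct because $\G\sigma$ implies $\G t$. To avoid $\G$, replace $\G\sigma$ by the equivalent formula $\sigma\setminus\F(\sigma\setminus\X\sigma)$. Lemmas~\ref{lem:depth} and~\ref{lem:rules} complete the proof.
\end{proof}

Without $\X$, we use $c$ as a clock: the ``next'' position is the next one at which $c$ changes its value. One premise of the rule must stay true until then, which prevents a model from inserting a dead position between two changes.

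\begin{theorem}\label{thm:until}
If $x\setminus y\in[B]$, then $\SAT(\{\U\},B)$ and $\SAT(\{\Si\},B)$ are $\PS$-hard.
\end{theorem}

\begin{proof}
Let $\step$ be the conjunction, over all rules $pq\to r$, of
\[
\bigl[\,(p\wedge q)\wedge c\;\Rightarrow\;(p\wedge c)\U(r\setminus c)\,\bigr]
\quad\text{and}\quad
\bigl[\,(p\wedge q)\setminus c\;\Rightarrow\;(p\setminus c)\U(r\wedge c)\,\bigr],
\]
and let
\[
\Phi=\init\wedge(\step\U\dead).
\]
By Lemmas~\ref{lem:depth} and~\ref{lem:rules}, the case of $\U$ follows once we show that $\Phi$ is satisfiable if and only if the system dies out.

Suppose that $C_\ell=\emptyset$. In the intended structure, $\step$ holds at every position $k$, with $k+1$ as the witness whenever one is required. So $\Phi$ holds at $0$, with witness $\ell$.

Conversely, let $\Phi$ hold at a position $m$ of any structure. Choose $z\ge m$ such that $\dead$ holds at $z$ and $\step$ holds throughout $[m,z)$.

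\smallskip\noindent
\emph{Claim. If $C_k$ holds at $i\in[m,z]$ and $C_{k+1}\neq\emptyset$, then $C_{k+1}$ holds at some $i'\in(i,z]$.}

\smallskip\noindent
Assume that $c$ is true at $i$; the other case is symmetric and uses the second implication. Take any $r\in C_{k+1}$ and a rule $pq\to r$ with $p,q\in C_k$. Since $p$ is true at $i$ and false at $z$, we have $i<z$. So $\step$ holds at $i$, and hence so does $(p\wedge c)\U(r\setminus c)$. The witness $i'$ of this formula must be the first position after $i$ at which $c$ is false. In particular, it is the same for all $r$, so $C_{k+1}$ holds at $i'$. Finally, $p$ is true throughout $[i,i')$ and false at $z$, so $i'\le z$. This proves the claim.

\smallskip
Now $C_0$ holds at $m$. If no $C_k$ were empty, the claim would give an infinite increasing sequence in $[m,z]$. Therefore the system dies out.

For $\Si$, replace every $\U$ in $\Phi$ by $\Si$. If $C_\ell=\emptyset$, a structure that begins with $w_\ell,w_{\ell-1},\dots,w_0$, where $w$ is the intended structure, satisfies the new formula at position $\ell$. The converse is the argument above with the order of positions reversed, on the finite interval $[z,m]$.
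\end{proof}

The remaining lower bound is Lewis's. We include its proof for completeness.

\begin{proposition}[\cite{lew79}]\label{prop:np}
If $x\setminus y\in[B]$, then $\SAT(\emptyset,B)$ is $\NP$-hard.
\end{proposition}

\begin{proof}
In an instance of 3SAT, write each negative literal $\neg x$ as $t\setminus x$, and then each clause $l_1\vee l_2\vee l_3$ as $t\setminus(((t\setminus l_1)\setminus l_2)\setminus l_3)$. The result is equivalent to the conjunction of $t$ and the instance. Apply Lemma~\ref{lem:depth}.
\end{proof}

A set $T$ that is contained in neither $\{\F,\G\}$ nor $\{\X\}$ includes one of $\{\G,\X\}$, $\{\F,\X\}$, $\{\U\}$, $\{\Si\}$. Thus Lemma~\ref{lem:upper}, Theorems~\ref{thm:next} and~\ref{thm:until}, and Proposition~\ref{prop:np} prove Theorem~\ref{thm:main}(1).

\subsection{Polynomial time results}\label{sec:easy}

All five temporal operators share the following property, which is immediate from their definitions.
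\begin{itemize}
\item[$(*)$] If the last argument of a temporal operator has the same value at all positions of a structure, then the compound formula also has that value at all positions.
\end{itemize}
For $a\in\{0,1\}$, consider the structure in which every variable always has the value $a$. By $(*)$, each formula $\varphi$ has one value $\varphi^a$ throughout this structure. It can be computed bottom-up in polynomial time: a temporal operator passes on the value of its last argument. The next theorem therefore proves parts (2) and (3) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:constant}
Let $B$ be contained in one of $\cR$, $\cD$, $\cM$, $\cN$. A $B$-formula $\varphi$ over $T$ is satisfiable if and only if $\varphi^0=1$ or $\varphi^1=1$. For $\cR$ and $\cD$ this condition always holds.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. Induction on $\varphi$ gives $\varphi^1=1$ if $B\subseteq\cR$, and $\varphi^0\ne\varphi^1$ if $B\subseteq\cD$.

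If $B\subseteq\cM$, then all operators in $\varphi$, including the temporal ones, are monotone. A model of $\varphi$ remains a model when all variables are made true everywhere, so satisfiability implies $\varphi^1=1$.

If $B\subseteq\cN$, we show by induction that $\varphi^0=\varphi^1=a$ forces $\varphi$ to have the value $a$ at all positions of all structures; the case $a=0$ is what we need. For a variable the hypothesis fails. A Boolean operator from $\cN$ returns a constant, one of its arguments, or the negation of one, and in the last two cases the induction hypothesis applies to that argument. For a temporal operator, apply the induction hypothesis to its last argument and use $(*)$.
\end{proof}

Part (4) of Theorem~\ref{thm:main} is all that remains.

\begin{theorem}\label{thm:linear}
If $B\subseteq\cL$ and $T\subseteq\{\X\}$, then $\SAT(T,B)$ is in $\PT$.
\end{theorem}

\begin{proof}
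By Lemma~\ref{lem:upper} we may assume that the formula is propositional. It then defines a linear function. Such a function is identically $0$ if and only if it vanishes at the zero vector and at all unit vectors, which can be tested in polynomial time.
\end{proof}

\section{Conclusion}

We have reproved every case of the classification in~\cite{bss09}. Its hardest case turns out to need neither quantifier alternation nor control over the shape of models. It is enough that a finite interval cannot contain an infinite run of a rule system. The reduction also shows that hardness for $\U$ and for $\Si$ with the single connective $x\wedge\neg y$ already occurs at temporal nesting depth two, whereas the formulae in~\cite{bss09} have nesting depth six.

As in~\cite{bss09}, the fragments that combine exclusive or with a temporal operator other than $\X$ lie outside the theorem. Our reductions need conjunction and our algorithm for linear functions needs $\X$ to be the only temporal operator, so neither applies to them as it stands.

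\end{document}
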